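\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\drop}{\varnothing}
\allowdisplaybreaks

\title{Optimal Covariate Adjustment for All Estimators\\ Using Exact Subtrials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The efficiency theory of covariate adjustment in randomized trials treats one smooth estimand at a time. We show that a single procedure, which never looks at outcomes, adjusts all estimators optimally at once. It draws subtrials that keep an expected fraction $1-\eps$ of the participants and are distributed exactly as smaller randomized trials, and it averages the unadjusted analysis over them. For any estimator, smooth or not, we identify the smallest variance attainable from the full data without changing the estimator's expectation on such a trial. Our main result is a finite-sample, dimension-free bound on the excess over this optimum, uniform over all estimators. As a fraction of the unadjusted variance, the excess vanishes whenever the conditional expectation operators linking outcomes to covariates are compact, and hence in every trial with a binary or ordinal outcome. Without compactness, no outcome-blind choice of subtrials has this property. Over reproducing kernel classes, the bound matches the minimax rate for adjusting a single mean with full access to the outcomes. For asymptotically linear estimators, the procedure is semiparametrically efficient without compactness, and its standard error comes from unweighted software.
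\end{abstract}

\section{Introduction}

We give a method of covariate adjustment that takes an arbitrary unadjusted analysis of a randomized trial as a black box and returns a version of it with asymptotically minimal variance. The method does not depend on the analysis, and all of its random choices can be made before any outcome is seen.

Regulators encourage adjustment for baseline covariates, provided that it is prespecified and leaves the target of estimation unchanged \citep{fda}. Regression adjustment can introduce bias and lose precision \citep{freedman}, although with treatment interactions it does neither asymptotically \citep{lin}. For asymptotically linear estimators, the best possible gain is found by projecting the influence function, and is attained by augmentation with fitted regressions \citep{tsiatis,zhang,bannick}. Calibration and balancing weights can attain it for means and related functionals without fitting outcomes \citep{chan,hirshberg}.

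Our starting point is \citet{irish}, who ask for one prespecified adjustment that serves many estimands. They show that the stable balancing weights of \citet{zubizarreta} can be used with every Hadamard differentiable plug-in estimator, at no loss of asymptotic precision. Their theory, like the work above, is a first-order theory for a fixed smooth estimand. It does not cover the largest of several subgroup effects, a distance between the two outcome distributions, a mode, or an estimate reported after a preliminary test. For such analyses there is no influence function to project. Two questions remain. How much can covariates improve an arbitrary estimator? Can one outcome-blind procedure deliver that improvement for all estimators?

The first question belongs to the classical theory of unbiased estimation. In a nonparametric model, every symmetric statistic is the best unbiased estimator of its expectation \citep{halmos}. Side information, such as randomization, destroys this property \citep{hoeffding,fisher}. What remains is a locally best estimator that depends on the unknown distribution \citep{barankin,stein}. Our answer to the second question is that a single distribution-free randomization comes uniformly close to all of these locally best estimators. The nearest result that we know of is due to \citet{kim}. In the semi-supervised setting, they use fitted regressions to improve a given U-statistic of fixed order, including degenerate kernels of order two. At the design stage, \citet{harshaw} and \citet{cytrynbaum} prove finite-sample variance bounds in terms of a ridge regression loss, but for linear statistics only. Our bound has a similar form and covers every statistic.

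The construction draws on several older ideas. Averaging a standard analysis over subsamples, and subtracting the between-subsample variance, come from inverse sampling and multiple outputation \citep{hinkins,hoffman,follmann}. There, subsampling removes the complications of a survey design or of clustering. Here the trial is already a simple random sample, and the gain comes from how the subsample is coupled to it. The coupling is a vector-balancing walk with a Gaussian state, in the spirit of \citet{alweiss} and \citet{liu}. Its outputs are independent for the same reason as the departures from a reversible queue \citep{burke}, and its feasibility rests on a likelihood-ratio bound of the kind used in differential privacy \citep{dwork}.

The contributions of this work are the following.
\begin{enumerate}
\item We compute the exact finite-sample variance bound for adjusting an arbitrary estimator (Proposition~\ref{prop:bound}).
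\item We construct outcome-blind subtrials whose average is, for every estimator, sample size and convex loss, no worse than the unadjusted analysis of a trial that has lost a random fraction $\eps$ of its participants (Theorem~\ref{thm:valid}).
\item We bound the excess variance of this average uniformly over all estimators (Theorem~\ref{thm:main}). This is our main result.
\item We characterize the distributions at which uniform optimality is possible with outcome-blind subtrials (Theorem~\ref{thm:iff}), and show that our rate is minimax (Theorem~\ref{thm:minimax}).
\item For smooth estimands, we obtain semiparametric efficiency and Wald inference without a model for the outcome (Theorem~\ref{thm:smooth}).
\end{enumerate}

\section{Setup}

\subsection{Sample and estimators}

The data $\cD$ consist of $n$ independent copies $Z_i=(X_i,A_i,Y_i)$ of $Z\sim P$. The covariates $X$ and outcome $Y$ take values in standard Borel spaces, and $A\in\{0,1\}$ is the assignment. We assume only that $P$ belongs to the model
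\[
\cM=\{P: P(A=a\mid X)=\pi_a,\ a=0,1\},
\]
where $\pi_0,\pi_1>0$ are known. Any baseline variable used by the unadjusted analysis, such as a subgroup label, is counted as part of $Y$.

An \emph{estimator} $T$ is any measurable real function of an unordered finite sample of pairs $(a,y)$, with some convention for the empty sample. It may depend on $n$. For $S\subseteq[n]=\{1,\dots,n\}$, write $T(S)$ for its value on $(A_i,Y_i)_{i\in S}$.

Fix $\eps\in(0,1/2]$. Let $S^\circ$ contain each participant with probability $1-\eps$, independently of the others and of the data. Then $T(S^\circ)$ is the unadjusted analysis of a slightly smaller trial, and we put
\[
\tau(P)=\E_PT(S^\circ),\qquad v_P(T)=\Var_PT(S^\circ).
\]
Except in Section~\ref{sec:smooth}, we assume $0<v_P(T)<\infty$.

\subsection{The best possible adjustment}

An adjustment should not change what is being estimated. Call $\widetilde T\in L^2(P^n)$ an \emph{adjustment of $T$ at $P$} if $\E_Q\widetilde T=\tau(Q)$ for every $Q\in\cM$ with bounded $dQ/dP$. An adjustment may use all $n$ participants, their covariates, their outcomes, and even knowledge of $P$.

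Define the orthogonal projection
\[
\Pi h=h-\E_P[h\mid X,A]+\E_P[h\mid X],\qquad h\in L^2(P).
\]
Let $\Pi^{\otimes n}$ apply $\Pi$ to each of the $n$ observations in turn, and set
\begin{equation}\label{eq:Tstar}
T^*=\Pi^{\otimes n}\,\E[T(S^\circ)\mid\cD].
\end{equation}

\begin{proposition}[Exact variance bound]\label{prop:bound}
The statistic $T^*$ is an adjustment of $T$ at $P$, and every adjustment $\widetilde T$ satisfies
\[
\Var_P\widetilde T=\Var_PT^*+\E_P(\widetilde T-T^*)^2 .
\]
\end{proposition}

This is an instance of the projection principle of \citet{barankin} and \citet{stein}, and is proved in Appendix~\ref{app:bound}. The statistic $T^*$ is an oracle, because $\Pi$ depends on $P$.

\subsection{Illustration of the approach}

Let $h(A,Y)$ have mean zero, and let $F=1-\E(\Pi h)^2/\E h^2$ be the fraction of its variance that covariates can remove. If $T(S)$ is the sum of $\prod_{j=1}^kh(A_{i_j},Y_{i_j})$ over the $k$-subsets of $S$, then \eqref{eq:Tstar} gives
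\[
\Var_PT^*/v_P(T)=\{(1-\eps)(1-F)\}^k .
\]
For $k=1$ this is the familiar gain, together with the recovery of the omitted participants. The case $k=2$ arises in estimating a squared treatment effect when the true effect is zero. There the influence function vanishes, yet covariates help more than they do for a mean. A general estimator mixes all degrees $k\le n$, with kernels that can change with $n$.

In every case the analyst runs the same three lines, in which \texttt{subtrial} is Algorithm~\ref{alg:sub} and \texttt{unadjusted} is existing software:
\begin{verbatim}
S   = replicate(B, subtrial(X, A), simplify = FALSE)   # uses no outcomes
est = sapply(S, function(s) unadjusted(data[s, ]))
adjusted = mean(est)
\end{verbatim}

\section{Algorithm}

The analyst chooses a measurable feature map $\phi$ from the covariate space to $\cH$, with $|\phi(x)|\le1$. Here $\cH$ is $\mathbb R^D$ or the space of square-summable sequences. This covers linear features and any bounded kernel with a separable feature space. Only the Gram matrix of $\phi(X_1),\dots,\phi(X_n)$ affects the output distribution, so the computation is always finite-dimensional. Set
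\[
\rho=\sqrt{1-\eps},\qquad \alpha=-\log\rho,\qquad 0<\theta\le\alpha/2,\qquad \kappa=\alpha/(2\theta),
\]
where $\theta$ is a step size. Each participant receives a label $c\in\{0,1,\drop\}$, with $\drop$ meaning omitted. The target label probabilities are $p_a=\rho\pi_a$ and $p_\drop=1-\rho$. Let $e_0,e_1$ be the standard basis of $\mathbb R^2$, let $e_\drop=0$, and define
\[
\omega(\eta)=\min\{1,\exp(\kappa\|\eta\|_\infty-\kappa^2)\},\qquad\eta\in\mathbb R^2 .
\]

\begin{algorithm}[t]
\caption{Construction of an exact subtrial}\label{alg:sub}
\begin{algorithmic}[1]
\Require Covariates and assignments $(X_i,A_i)_{i=1}^n$. All draws below use fresh randomness.
\State Draw $G_0$, an array of independent $N(0,1)$ entries with two rows and $\dim\cH$ columns.
\For{$i=1,\dots,n$}
\State \textbf{Project.} Write $\theta\phi(X_i)=t_iu_i$ with $t_i\ge0$ and $|u_i|=1$. Set $z_i=G_{i-1}u_i\in\mathbb R^2$.
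\State \textbf{Phantom label.} Draw $C_i'\sim p$. Set $\eta_i=z_i+t_ie_{C_i'}$, and draw $H_i\sim\mathrm{Bernoulli}\{\omega(\eta_i)\}$.
\State \textbf{Label probabilities.} Set $q_i(c)=p_cL_i(c)/\sum_{c'}p_{c'}L_i(c')$, where
\[
L_i(c)=\exp(-|\eta_i-t_ie_c|^2/2)\ \text{ if }H_i=0,\qquad L_i(c)=\omega(z_i+t_ie_c)\ \text{ if }H_i=1.
\]
\State \textbf{Label.} Set $s_i=q_i(A_i)/\pi_{A_i}$ and draw $U_i\sim\mathrm{Unif}(0,1)$. Set $C_i=A_i$ if $U_i\le s_i$, and $C_i=\drop$ otherwise.
\State \textbf{Update.} Set $G_i=G_{i-1}+\theta(1-H_i)(e_{C_i'}-e_{C_i})\phi(X_i)^\top$.
\State \textbf{Second thinning.} Draw $K_i\sim\mathrm{Bernoulli}(\rho)$.
\EndFor
\State \textbf{Return} $S=\{i:C_i\ne\drop,\ K_i=1\}$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:sub} makes one pass through the participants. It is run $B$ times, independently given the data, to produce $S_1,\dots,S_B$. If the unadjusted software also reports a variance estimate $\hat v$, the adjusted estimate and its variance estimate are
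\begin{equation}\label{eq:est}
\widehat T=\frac1B\sum_{b=1}^BT(S_b),\qquad
\widehat V=\frac1B\sum_{b=1}^B\hat v(S_b)-\frac1B\sum_{b=1}^B\{T(S_b)-\widehat T\}^2 .
\end{equation}

The phantom labels $C'_i$ form a fictitious trial that is independent of the real assignments. Summing the updates gives
\[
\sum_{i=1}^n(1-H_i)(e_{C_i}-e_{C_i'})\phi(X_i)^\top=(G_0-G_n)/\theta .
\]
The event $H_i=1$ is rare, and $G_n$ turns out to be standard Gaussian. The covariate totals of the labelled participants therefore follow those of the phantom trial, with an error that is small compared with $\sqrt n$ when $\theta\to0$ and $n\theta^2\to\infty$. Each subtrial has an ordinary chance imbalance, but the systematic part that it would have inherited from the real trial is replaced by fresh noise, which averages out. The second thinning damps the high-degree components of $T$, as bagging does \citep{buja}.

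\section{Theoretical properties of the adjusted estimator}

\subsection{Finite-sample validity and coherence}

\begin{theorem}[Exactness]\label{thm:valid}
For every $P\in\cM$, the pair $\bigl(S,(A_i,Y_i)_{i\in S}\bigr)$ has the same law as $\bigl(S^\circ,(A_i,Y_i)_{i\in S^\circ}\bigr)$. Consequently, for every $B\ge1$ and every convex loss $\varphi$,
\[
\E_P\widehat T=\tau(P),\qquad \E_P\varphi(\widehat T)\le\E_P\varphi\{T(S^\circ)\}.
\]
If $\hat v(S^\circ)$ is integrable, then $\E_P\widehat V-\Var_P\widehat T=\E_P\hat v(S^\circ)-v_P(T)$.
\end{theorem}

No condition on the features is needed. The last identity says that $\widehat V$ is unbiased, or conservative, whenever $\hat v$ is. Since the same subtrials serve every analysis, any linear identity or inequality among unadjusted summaries also holds among the adjusted ones. For linear statistics, the average over subtrials is a weighting estimator, with outcome-blind weights $\Pr(i\in S\mid\cD)/(1-\eps)$.

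\subsection{Efficiency for all estimators}

For a function $h$ of $(A,Y)$, write $\|h\|_P^2=\E_Ph^2$ and $\mu_a^h(x)=\E_P[h(A,Y)\mid X=x,A=a]$. Define the ridge loss and its worst case by
\begin{align}
\cL_\lambda(h)&=\min_{\beta=(\beta_0,\beta_1)\in\cH^2}\Big[\sum_a\pi_a\,\E_P\{\mu^h_a(X)-\langle\beta_a,\phi(X)\rangle\}^2+\lambda|\beta|^2\Big],\label{eq:ridge}\\
\Delta_P(\lambda)&=\sup\{\cL_\lambda(h):\|h\|_P\le1\}.\nonumber
\end{align}
The quantity $\Delta_P(\lambda)\le1$ concerns a single participant. It measures how well the features approximate regressions of transformed outcomes on the covariates.

\begin{theorem}[Uniform oracle inequality]\label{thm:main}
There is a constant $c_\eps$, depending only on $\eps$, such that for all $n,B,\phi,\theta$, every $P\in\cM$, and every estimator $T$,
\[
\Var_P\widehat T-\Var_PT^*=\E_P(\widehat T-T^*)^2\le\Big[c_\eps\Big\{\theta^2+\Delta_P\Big(\frac1{n\theta^2}\Big)\Big\}+\frac1B\Big]\,v_P(T).
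\]
\end{theorem}

The bracket does not involve $T$. The estimator may be discontinuous, may converge at any rate or not at all, and need not have a limit distribution. The dimension of the covariates does not appear explicitly. The result extends to vector-valued and Hilbert-valued estimators by summing over coordinates.

Briefly, the proof expands $T$ in its Hoeffding decomposition and replaces the subtrial records by their oracle counterparts one argument at a time. Each replacement leaves a sum of covariate imbalances with random coefficients. Summation by parts turns this sum into inner products between the coefficients and the states $G_i$. Because the state is independent of all past output, these inner products are orthogonal within each degree. Degree $k$ then costs only a polynomial factor in $k$, which the second thinning absorbs. The full proof is in Appendix~\ref{app:main}.

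\subsection{Sharpness of the condition and of the rate}

Call $P$ \emph{compact} if, for both arms, the operator $h\mapsto\E_P[h(Y)\mid X=\cdot\,,A=a]$ is compact from $L^2(P_{Y\mid A=a})$ to $L^2(P_X)$. This is the usual condition in the theory of optimal transformations \citep{breiman}. It holds for every $P$ if $Y$ takes finitely many values. It also holds whenever, in each arm, $(X,Y)$ has a square-integrable density with respect to the product of its marginals.

Call $\phi$ \emph{universal} if its coordinates span a dense subspace of $L^2(P_X)$ for every $P_X$. One example is $\phi_j=2^{-j/2}\one_{E_j}$, where $E_1,E_2,\dots$ enumerate a countable algebra generating the Borel sets.

\begin{theorem}[When uniform optimality is possible]\label{thm:iff}
Let $P\in\cM$.
\begin{enumerate}
\item[(a)] Suppose $P$ is compact, $\phi$ is universal, $\theta\to0$, $n\theta^2\to\infty$ and $B\to\infty$. Then
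\[
\sup_T\frac{\Var_P\widehat T-\Var_PT^*}{v_P(T)}\longrightarrow0,
\]
where the supremum is over all estimators.
\item[(b)] Suppose $P$ is not compact. Then there is $c>0$ with the following property. For every $n$, and every random subset $S$ that is conditionally independent of the outcomes given the covariates and assignments, some estimator $T$ has
\[
\E_P\{\E[T(S)\mid\cD]-T^*\}^2\ge c\,v_P(T).
\]
\end{enumerate}
\end{theorem}

Part (a) is an approximate Lehmann--Scheff\'e theorem. Conditional averaging under one distribution-free randomization turns every estimator into a nearly best unbiased estimator of its own expectation, simultaneously at all compact distributions.

To describe rates, let $\mathcal P(\phi,R)$ be the set of $P\in\cM$ such that, for every $h$, one has $\mu_a^h=\langle\beta_a,\phi\rangle$ for some $\beta$ with $|\beta|\le R\|h\|_P$.

\begin{theorem}[Minimax rate]\label{thm:minimax}
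Let $R\ge3$ and $\zeta=\min(1,R/\sqrt n)$.
\begin{enumerate}
\item[(a)] Take $\theta^2=\min(\zeta,\alpha^2/4)$ and $B\ge1/\zeta$. For every $\phi$, every $P\in\mathcal P(\phi,R)$ and every $T$,
\[
\Var_P\widehat T-\Var_PT^*\le c_\eps\,\zeta\,v_P(T).
\]
\item[(b)] Let $\pi_0=\pi_1=1/2$, let $Y$ be binary, and let $T(S)=\sum_{i\in S}A_iY_i$. There are a finite covariate space and a feature map $\phi$ such that every statistic $\widetilde T$ with $\E_Q\widetilde T=\tau(Q)$ for all $Q\in\cM$ satisfies
\[
\sup_{P\in\mathcal P(\phi,R)}\frac{\Var_P\widetilde T-\Var_PT^*}{v_P(T)}\ge\frac{\zeta}{300}.
\]
\end{enumerate}
\end{theorem}

The competitor in (b) may use the outcomes and is designed for one linear statistic. In this minimax sense, adjusting all estimators at once without seeing the outcomes costs only a constant factor more than adjusting one response rate.

\subsection{Large-sample inference for smooth estimands}\label{sec:smooth}

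Suppose that, on $m$ independent observations, $T=\psi+m^{-1}\sum_i\dot\psi(A_i,Y_i)+o_P(m^{-1/2})$, where $\E_P\dot\psi=0$ and $\sigma^2=\E_P\dot\psi^2\in(0,\infty)$. This covers the asymptotically linear plug-in estimators of \citet{irish}. When $T$ is regular, $\Pi\dot\psi$ is the efficient influence function in $\cM$ \citep{tsiatis,zhang}. Put
\[
\sigma^2_{\rm eff}=\E_P(\Pi\dot\psi)^2,\qquad \Psi_n=n^{-1/2}\sum_{i=1}^n\Pi\dot\psi(Z_i).
\]

\begin{theorem}[Semiparametric efficiency]\label{thm:smooth}
Let $P\in\cM$ be arbitrary and $\phi$ universal. Suppose $\theta\to0$, $n\theta^2\to\infty$ and $B\to\infty$.
\begin{enumerate}
\item[(a)] The median of $T(S_1),\dots,T(S_B)$ equals $\psi+n^{-1/2}\Psi_n+o_P(n^{-1/2})$.
\item[(b)] If $n\{T(S^\circ)-\psi\}^2$ is uniformly integrable, then $\widehat T$ has the same expansion. If also $n\hat v(S^\circ)\to\sigma^2/(1-\eps)$ in $L^1$, then $n\widehat V\to\sigma^2_{\rm eff}$ in probability.
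\end{enumerate}
\end{theorem}

Here $\eps$ is fixed and has no first-order cost. Under (b), the Wald interval based on \eqref{eq:est} is asymptotically exact when $\sigma_{\rm eff}>0$. Part (a) needs no moments of $T$, which matters for ratio estimators.

\section{Discussion}

Covariate adjustment can be separated from the choice of analysis. At every compact distribution, one collection of subtrials, drawn without outcomes, recovers asymptotically all of the variance reduction available to any estimator. Only a single-participant approximation problem governs how fast this happens.

The results have limits. Optimality refers to variance among statistics with the same expectation, and it does not say which estimator should be adjusted. For nonregular estimators we obtain a variance estimate but no general confidence interval, and $\widehat V$ can be negative in finite samples. Our proof gives $c_\eps=O(\eps^{-8})$, which we have not tried to optimize. We report no numerical study, so the practical choice of $\eps$ and $\theta$ remains open. Finally, we assume simple randomization. Under covariate-adaptive designs the observations are dependent, and both the bound \eqref{eq:Tstar} and the construction would need to be revisited.

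\appendix
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{theorem}{0}\renewcommand{\thetheorem}{S\arabic{theorem}}
\section*{\LARGE Appendices}

Throughout, $c_\eps$ denotes a constant that depends only on $\eps$ and may change between lines.

\section{The exact variance bound}\label{app:bound}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let $\mathcal T$ be the range of $\Pi$. A bounded density $g$ with respect to $P$ defines a law in $\cM$ exactly when $\E[g\mid X,A]=\E[g\mid X]$, that is, when $g\in\mathcal T$. Let $\mathcal S\subset L^2(P^n)$ be the closed span of the products $g^{\otimes n}$ of such densities. With $T_0=\E[T(S^\circ)\mid\cD]$, a statistic $\widetilde T$ is an adjustment exactly when $\widetilde T-T_0\perp\mathcal S$.

We claim that $\mathcal S$ is the symmetric part of $\mathcal T^{\otimes n}$. If $f\in\mathcal T$ is bounded, then $1+sf$ is a multiple of an admissible density for all small $s$. Hence $\mathcal S$ contains the polynomial $(1+sf)^{\otimes n}$ for these $s$, and so contains its leading coefficient $f^{\otimes n}$. Bounded functions are dense in $\mathcal T$, because $\Pi$ preserves boundedness. Polarization proves the claim.

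Since $T_0$ is symmetric, $T^*=\Pi^{\otimes n}T_0$ is its projection onto $\mathcal S$. Thus $T^*$ is an adjustment, and $\widetilde T-T^*$ is orthogonal to both $T^*$ and the constants for every adjustment $\widetilde T$.
\end{proof}

\section{Properties of the subtrial}\label{app:walk}

Let $\cG_i$ be the $\sigma$-field generated by $G_0$ and by the data and draws of participants $1,\dots,i$. Define the records
\[
W_i=\begin{cases}(C_i,Y_i),&C_i\ne\drop,\\ \drop,&C_i=\drop,\end{cases}\qquad W_i^+=(X_i,W_i).
\]
If $G$ is a standard Gaussian array and $\beta\in\cH^2$ is independent of it, then $\langle\beta,G\rangle$ is the convergent series of entrywise products, and $\E\langle\beta,G\rangle^2=\E|\beta|^2$. The product $Gu$ is understood in the same way.

\begin{lemma}[Feasibility]\label{lem:feas}
We have $s_i\le1$. Given $(\cG_{i-1},X_i,C_i',H_i)$, the label $C_i$ has law $q_i$.
\end{lemma}
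\begin{proof}
We show that the values of $\log L_i$ differ by at most $\alpha$. If $H_i=1$, they differ by at most $\kappa\theta=\alpha/2$, because $\log\omega$ is $\kappa$-Lipschitz for $\|\cdot\|_\infty$ and $t_i\le\theta$. If $H_i=0$, then $\|\eta_i\|_\infty<\kappa$, and
\begin{equation}\label{eq:LR}
\log L_i(a)-\log L_i(\drop)=t_i\eta_{i,a}-t_i^2/2,\qquad a=0,1.
\end{equation}
The differences are then at most $\max(2\theta\kappa,\theta\kappa+\theta^2/2)=\alpha$. Hence $q_i(a)\le e^\alpha p_a=\pi_a$. Given the stated variables, $A_i$ still has law $\pi$, so $C_i=a$ with probability $\pi_a\cdot q_i(a)/\pi_a$.
\end{proof}

\begin{lemma}[Stationarity]\label{lem:stat}
The records $W_1^+,\dots,W_n^+$ are independent and identically distributed. In each record, $C_i\sim p$ is independent of $X_i$, and given $X_i$ and $C_i=a$, the outcome has law $P(\cdot\mid X_i,A=a)$. Each $G_i$ is a standard Gaussian array, and
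\begin{equation}\label{eq:burke}
(W_1^+,\dots,W_i^+)\quad\text{is independent of}\quad\bigl((G_j)_{j\ge i},(W_j^+)_{j>i}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Suppose inductively that $G_{i-1}$ is standard Gaussian and independent of $W^+_{<i}$. Condition on $(W^+_{<i},X_i)$ and omit the subscript $i$. Then $z\sim N(0,I_2)$ is independent of $G_{i-1}-zu^\top$. The step neither uses nor changes the latter array.

Let $M=(0,\eta)$ if $H=0$, and $M=(1,z)$ if $H=1$. With $\mathsf n$ the $N(0,I_2)$ density, the joint density of $(C',M)$ is
\[
p_c\,\mathsf n(\eta-te_c)\{1-\omega(\eta)\}\ \text{ at }(c,(0,\eta)),\qquad
p_c\,\mathsf n(z)\,\omega(z+te_c)\ \text{ at }(c,(1,z)).
\]
Thus $q$ is the conditional law of $C'$ given $M$. By Lemma~\ref{lem:feas}, it is also the conditional law of $C$ given $M$. So $(M,C)$ and $(M,C')$ have the same distribution.

Define $\Gamma((0,\eta),c)=\eta-te_c$ and $\Gamma((1,z),c)=z$. Then $z=\Gamma(M,C')$, while the updated projection is $G_iu=\Gamma(M,C)$. Therefore $(G_iu,C)$ has the law of $(z,C')$, which is $N(0,I_2)\otimes p$. It follows that $G_i$ is standard Gaussian and independent of $(W_{<i}^+,X_i,C_i)$.

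The algorithm does not use $Y_i$. Given all these variables and $C_i=a$, we have $A_i=a$, so $Y_i$ has law $P(\cdot\mid X_i,A=a)$. This completes the induction. Finally, everything after step $i$ is a function of $G_i$ and of variables independent of $\cG_i$, which gives \eqref{eq:burke}.
\end{proof}

\begin{lemma}[One-step bounds]\label{lem:step}
Let $f$ be a function on $\{0,1,\drop\}$ that is determined by $(W^+_{<i},X_i)$, and put $M_i=H_i\{f(C_i)-f(C_i')\}$. Then
\[
\E[M_i\mid\cG_{i-1},X_i]=0,\qquad
\E[M_i^2\mid W^+_{<i},X_i]\le c_\eps\theta^2\sum_cp_cf(c)^2 .
\]
Moreover, $\E[(s_i-\rho)^2\mid W^+_{<i},Z_i]\le c_\eps\theta^2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stat}, $z_i$ is $N(0,I_2)$ given $(W^+_{<i},Z_i)$. We have $\omega(z+t_ie_c)\le e^{\alpha/2}\omega(z)$ for every $c$, and $\omega(z)\le e^{-\kappa^2}\sum_a(e^{\kappa z_a}+e^{-\kappa z_a})$. Hence
\begin{equation}\label{eq:hold}
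e^{\alpha/2}\,\E\,\omega(z_i)\le5e^{-\kappa^2/2}\le15\theta^2/\alpha^2 .
\end{equation}
Given $\cG_{i-1}$, $X_i$ and $H_i=1$, the labels $C_i'$ and $C_i$ are independent draws from $q_i$. So $M_i$ has conditional mean zero, and
\[
\E[M_i^2\mid\cG_{i-1},X_i]\le2\,\E[H_if(C_i')^2\mid\cG_{i-1},X_i]\le2e^{\alpha/2}\omega(z_i)\sum_cp_cf(c)^2 .
\]
Now apply \eqref{eq:hold}.

Both $s_i$ and $\rho$ lie in $(0,1]$, so $|s_i-\rho|\le|\log(s_i/\rho)|=|\log\{q_i(A_i)/p_{A_i}\}|$. If $H_i=0$, then \eqref{eq:LR} bounds this by $2\theta\|\eta_i\|_\infty+\theta^2/2\le\theta(2|z_i|+1)$. If $H_i=1$, an event whose conditional probability is bounded by \eqref{eq:hold}, we use $|s_i-\rho|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
By Lemma~\ref{lem:stat}, the $W_i$ are independent. Each is a draw of $(A,Y)$ with probability $\rho$ and equals $\drop$ otherwise. The second thinning reduces $\rho$ to $\rho^2=1-\eps$, which proves the equality in law. Each $T(S_b)$ is therefore distributed as $T(S^\circ)$, and linearity and Jensen's inequality give the next two claims. For the last one,
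\[
\E\,\frac1B\sum_b\{T(S_b)-\widehat T\}^2=\E\,T(S_1)^2-\E\,\widehat T^2=v_P(T)-\Var\widehat T.\qedhere
\]
\end{proof}

\section{The uniform oracle inequality}\label{app:main}

\subsection{Reduction to a fixed degree}

Let $\cW$ be the $L^2$ space of the law of $W_1$, and let $\cW_0$ be its mean-zero subspace. Norms without a subscript are those of $\cW$ and its tensor powers. Define
\[
\Lambda h=\Pi\{\rho\,h(A,Y)+(1-\rho)h(\drop)\},\qquad h\in\cW .
\]
This is a contraction from $\cW$ to $L^2(P)$, and it preserves means.

Let $W_i^\circ=W_i$ if $K_i=1$, and $W_i^\circ=\drop$ otherwise. Then $T(S)$ is a symmetric function of the independent records $W_i^\circ$, with Hoeffding decomposition
\[
T(S)=\tau(P)+\sum_{k=1}^n\ \sum_{i_1<\dots<i_k}h^\circ_k(W^\circ_{i_1},\dots,W^\circ_{i_k}).
\]
Here $h_k^\circ$ has mean zero in each argument. The variances $v_k$ of the inner sums add up to $v_P(T)$.

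Averaging over $K_1,\dots,K_n$ applies the operator $Nh=\rho h+(1-\rho)h(\drop)$ to each argument. If $\E h(W_1^\circ)=0$, then $Nh\in\cW_0$ and
\[
\|Nh\|^2=\rho^2\Var h(W_1)\le\rho^2\,\E h(W_1)^2\le\rho\,\E h(W_1^\circ)^2 .
\]
So $h_k=N^{\otimes k}h_k^\circ$ belongs to $\cW_0^{\otimes k}$ and satisfies
\begin{equation}\label{eq:damp}
\binom nk\|h_k\|^2\le\rho^kv_k .
\end{equation}
The set $S^\circ$ can be generated by two independent thinnings with retention probability $\rho$. Using this in \eqref{eq:Tstar}, and writing $\bar T=\E[T(S)\mid\cD]$, we obtain
\begin{equation}\label{eq:degrees}
\bar T-T^*=\sum_{k=1}^n\E[R_k\mid\cD],\qquad
R_k=\sum_{i_1<\dots<i_k}\bigl\{h_k(W_{i_1},\dots,W_{i_k})-\Lambda^{\otimes k}h_k(Z_{i_1},\dots,Z_{i_k})\bigr\}.
\end{equation}

\subsection{Replacing the last argument}

Put $\lambda=1/(n\theta^2)$ and $\delta=\theta^2+\Delta_P(\lambda)$. For $h\in\cW$, let $\tilde h=h-h(\drop)$, viewed as a function of $(A,Y)$. By Cauchy--Schwarz, $\|\tilde h\|_P^2\le\|h\|^2/\{\rho(1-\rho)\}$. Let $\beta(h)$ be the minimizer in \eqref{eq:ridge} for $\tilde h$. It is a linear function of $h$, and
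\begin{equation}\label{eq:beta}
\cL_\lambda(\tilde h)\le c_\eps\delta\|h\|^2,\qquad
\frac{|\beta(h)|^2}{\theta^2}\le c_\eps n\delta\|h\|^2,\qquad
\sum_a\pi_a\E\langle\beta_a(h),\phi(X)\rangle^2\le c_\eps\|h\|^2 .
\end{equation}
The second bound follows from $\lambda|\beta(h)|^2\le\cL_\lambda(\tilde h)$. The third follows from the triangle inequality and $\cL_\lambda(\tilde h)\le\|\tilde h\|_P^2$.

For $g\in\cW_0^{\otimes\ell}$, not necessarily symmetric, define
\[
g_j=\sum_{i_1<\dots<i_{\ell-1}<j}g(W_{i_1},\dots,W_{i_{\ell-1}},\,\cdot\,),\qquad
D_m(g)=\sum_{j=1}^m\{g_j(W_j)-(\Lambda g_j)(Z_j)\}.
\]
Thus $g_j$ is a random element of $\cW$ determined by $W_{<j}$, and $g_j=g$ when $\ell=1$. By orthogonality,
\begin{equation}\label{eq:gj}
\sum_{j\le m}\E\|g_j\|^2=\binom m\ell\|g\|^2 .
\end{equation}

\begin{lemma}\label{lem:key}
For $1\le\ell\le n$, $0\le m\le n$ and $g\in\cW_0^{\otimes\ell}$,
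\[
\E\bigl(\E[D_m(g)\mid\cD]\bigr)^2\le c_\eps\,\delta\,\Big\{\binom m\ell+n\binom m{\ell-1}\Big\}\|g\|^2 .
\]
\end{lemma}

\begin{proof}
For $a=0,1$, set
\[
\nu_j(a)=\mu_a^{\tilde g_j}(X_j),\qquad f_j(a)=\langle\beta_a(g_j),\phi(X_j)\rangle,
\]
and put $\nu_j(\drop)=f_j(\drop)=0$. Let $r_j=\tilde g_j(A_j,Y_j)-\nu_j(A_j)$ and $\chi_j=\one\{C_j\ne\drop\}$. For a function $f$ of the label, write $pf=\sum_cp_cf(c)$. Then
\[
g_j(W_j)=g_j(\drop)+\chi_jr_j+\nu_j(C_j),\qquad
(\Lambda g_j)(Z_j)=g_j(\drop)+\rho r_j+p\nu_j .
\]
The update rule gives $\langle\beta(g_j),G_{j-1}-G_j\rangle=\theta(1-H_j)\{f_j(C_j)-f_j(C_j')\}$. Therefore
\begin{align}
g_j(W_j)-(\Lambda g_j)(Z_j)
={}&(\chi_j-\rho)r_j+\{(\nu_j-f_j)(C_j)-p(\nu_j-f_j)\}+H_j\{f_j(C_j)-f_j(C_j')\}\nonumber\\
&+\{f_j(C_j')-pf_j\}+\theta^{-1}\langle\beta(g_j),G_{j-1}-G_j\rangle.\label{eq:five}
\end{align}
We sum each of the five terms over $j\le m$, and use the fact that conditional expectation is a contraction in $L^2$.

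\medskip\noindent\textbf{Step 1: Outcome residuals.}
Averaging over $U_j$ shows that $\chi_j$ may be replaced by $s_j$ inside $\E[\,\cdot\mid\cD]$. Neither $s_j$ nor $g_j$ uses $Y_j$, so the variables $(s_j-\rho)r_j$ are martingale differences for $(\cG_j)$. Since $r_j$ is determined by $(W_{<j},Z_j)$, Lemma~\ref{lem:step} bounds their second moments by $c_\eps\theta^2\E r_j^2\le c_\eps\theta^2\E\|g_j\|^2$.

\medskip\noindent\textbf{Step 2: Approximation error.}
By Lemma~\ref{lem:stat}, the second terms are martingale differences for the filtration of the records $W_j^+$. Their second moments are at most $\E\cL_\lambda(\tilde g_j)\le c_\eps\delta\,\E\|g_j\|^2$.

\medskip\noindent\textbf{Step 3: Steps with $H_j=1$.}
By Lemma~\ref{lem:step} and \eqref{eq:beta}, the third terms are martingale differences for $(\cG_j)$, with second moments at most $c_\eps\theta^2\E\|g_j\|^2$. In view of \eqref{eq:gj}, Steps 1--3 together contribute at most $c_\eps\delta\binom m\ell\|g\|^2$.

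\medskip\noindent\textbf{Step 4: Phantom labels.}
The label $C_j'$ is independent of $(\cD,\cG_{j-1})$, which determines $f_j$. So the fourth term has conditional mean zero given $\cD$.

\medskip\noindent\textbf{Step 5: Summation by parts.}
Define $b(w_1,\dots,w_{\ell-1})=\beta\{g(w_1,\dots,w_{\ell-1},\cdot)\}$. This $\cH^2$-valued kernel has mean zero in each argument. By \eqref{eq:beta}, $\theta^{-2}\E|b|^2\le c_\eps n\delta\|g\|^2$. Let $J$ range over the $(\ell-1)$-subsets of $[m]$, with the maximum of the empty set taken to be $0$. Since $\beta(g_j)=\sum_{J:\max J<j}b(W_J)$,
\[
\sum_{j\le m}\langle\beta(g_j),G_{j-1}-G_j\rangle
=\sum_J\langle b(W_J),G_{\max J}\rangle-\Big\langle\sum_Jb(W_J),\,G_m\Big\rangle .
\]
By \eqref{eq:burke}, $G_m$ is independent of $W_{\le m}$. The last term therefore has second moment $\binom m{\ell-1}\E|b|^2$.

For the same reason, each summand of the first term has second moment $\E|b|^2$. These summands are orthogonal. To see this, let $J\ne J'$ with $\max J\le\max J'$. The two sets have equal size, so there is an index $i\in J\setminus J'$. By \eqref{eq:burke} at time $\max J$, the record $W_i$ is independent of the collection consisting of $G_{\max J}$, $G_{\max J'}$ and all the other records. Integrating over $W_i$ annihilates $b(W_J)$ and leaves the other factors unchanged.

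The fifth terms thus contribute at most $4\theta^{-2}\binom m{\ell-1}\E|b|^2\le c_\eps n\delta\binom m{\ell-1}\|g\|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $k$. Let $h^{(\ell)}$ be obtained from $h_k$ by applying $\Lambda$ to its last $k-\ell$ arguments, so that $h^{(k)}=h_k$ and $h^{(0)}=\Lambda^{\otimes k}h_k$. Each $h^{(\ell)}$ has mean zero in every argument and has $L^2$ norm at most $\|h_k\|$. Telescoping over $\ell$ gives
\[
R_k=\sum_{\ell=1}^k\ \sum_{I\subseteq[n],\ |I|=k-\ell}D_{m(I)}\bigl\{h^{(\ell)}(\,\cdot\,;Z_I)\bigr\},
\]
where $m(I)=\min I-1$, and $m(I)=n$ if $I$ is empty.

Fix $\ell$, and let $Q_I$ be the conditional expectation of the summand indexed by $I$ given $\cD$. The algorithm is sequential, so $Q_I$ depends only on $Z_1,\dots,Z_{m(I)}$ and $Z_I$. Since $D_m$ is linear in its kernel, $Q_I$ has mean zero in each $Z_j$ with $j\in I$.

The variables $Q_I$ are orthogonal. Let $I\ne I'$, and let $j$ be the largest element of their symmetric difference, say $j\in I$. The sets have equal size, so $I'$ has an element smaller than $j$. Hence $j>m(I')$ and $j\notin I'$, and $Q_{I'}$ does not depend on $Z_j$. Integrating over $Z_j$ gives $\E Q_IQ_{I'}=0$.

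The observations $Z_I$ are independent of $\cG_{m(I)}$, so Lemma~\ref{lem:key} applies conditionally on them. Counting subsets according to their $k-\ell$ largest elements gives
\[
\sum_I\binom{m(I)}\ell=\binom nk,\qquad\sum_I\binom{m(I)}{\ell-1}=\binom n{k-1}.
\]
Also $n\binom n{k-1}\le k^2\binom nk$, because $k(n-k+1)\ge n$. Together with \eqref{eq:damp}, these facts yield
\[
\E\Big(\sum_IQ_I\Big)^2\le c_\eps\delta\,k^2\binom nk\|h_k\|^2\le c_\eps\delta\,k^2\rho^kv_k .
\]
Sum the square roots over $\ell\le k$ and then over $k$. By \eqref{eq:degrees} and Cauchy--Schwarz,
\[
\E(\bar T-T^*)^2\le c_\eps\delta\Big(\sum_kk^2\rho^{k/2}v_k^{1/2}\Big)^2
\le c_\eps\delta\Big(\sum_{k\ge1}k^4\rho^k\Big)v_P(T).
\]
The series is $O(\eps^{-5})$, and the constant in Lemma~\ref{lem:key} is $O(\eps^{-3})$.

By Theorem~\ref{thm:valid}, $\bar T$ is an adjustment of $T$, so Proposition~\ref{prop:bound} gives $\Var\bar T-\Var T^*=\E(\bar T-T^*)^2$. Finally, $\widehat T-\bar T$ is orthogonal to every square-integrable function of $\cD$, and its second moment is $\E\Var\{T(S)\mid\cD\}/B\le v_P(T)/B$. Adding this term to both sides completes the proof.\qed

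\section{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
(a) Regard $\cL_\lambda(h)^{1/2}$ as a function of $(\mu_0^h,\mu_1^h)$. It is the distance from a point to a linear subspace, and is $1$-Lipschitz for the norm $(\sum_a\pi_a\E\mu_a^2)^{1/2}$. By universality it tends to zero pointwise as $\lambda\downarrow0$. The convergence is therefore uniform on totally bounded sets. Compactness of $P$ makes the image of $\{h:\|h\|_P\le1\}$ totally bounded, so $\Delta_P(\lambda)\to0$. Now apply Theorem~\ref{thm:main}.

(b) Suppose the operator for arm $a$ is not compact. Then there are $\gamma>0$ and an orthonormal sequence $h_j$ in $L^2(P_{Y\mid A=a})$ whose images $\mu_j$ satisfy $\E\mu_j(X)^2\ge\gamma$. Take
\[
T_j(S)=\sum_{i\in S}\one\{A_i=a\}h_j(Y_i),\qquad\text{so that}\qquad v_P(T_j)\le n\pi_a .
\]
Let $w_i=\Pr(i\in S\mid\cD)$, which is a function of the covariates and assignments, and put $\xi_i=w_i\one\{A_i=a\}-(1-\eps)\pi_a$. Given the covariates and assignments, the conditional mean of $\E[T_j(S)\mid\cD]-T_j^*$ is $\sum_i\xi_i\mu_j(X_i)$.

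The sequence $\mu_j$ converges weakly to zero. Hence so does $\mu_j(X_i)\mu_j(X_{i'})$ for $i\ne i'$. The $\xi_i$ are bounded and do not depend on $j$, so the cross terms in $\E\{\sum_i\xi_i\mu_j(X_i)\}^2$ vanish as $j\to\infty$. On $\{A_i\ne a\}$ we have $\xi_i^2=(1-\eps)^2\pi_a^2$. By Jensen's inequality,
\[
\liminf_{j\to\infty}\E\{\E[T_j(S)\mid\cD]-T_j^*\}^2\ge n(1-\eps)^2\pi_a^2(1-\pi_a)\gamma .
\]
The claim follows with $c=(1-\eps)^2\pi_a(1-\pi_a)\gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
(a) On $\mathcal P(\phi,R)$ we have $\Delta_P(\lambda)\le R^2\lambda$. If $\zeta\le\alpha^2/4$, then $\theta^2=\zeta=R/\sqrt n$, and Theorem~\ref{thm:main} gives the result. Otherwise, Theorem~\ref{thm:valid} bounds the excess by $\Var\widehat T\le v_P(T)\le4\alpha^{-2}\zeta\,v_P(T)$.

(b) Let $d=\lceil n\zeta\rceil\le2n\zeta$ and $\gamma^2=\zeta/64$. Let $X$ be uniform on $[d]$, and let $\phi(x)=2^{-1/2}(1,\one\{x=1\},\dots,\one\{x=d\})$. For $\xi\in\{-1,1\}^d$, define $P_\xi$ by
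\[
P_\xi(Y=1\mid X=x,A=a)=\tfrac12+a\gamma\xi_x .
\]
We first check that $P_\xi\in\mathcal P(\phi,R)$. Given $h$, put $m_a=\{h(a,1)+h(a,0)\}/2$ and $k_a=h(a,1)-h(a,0)$. Then $\mu_a^h=\langle\beta_a,\phi\rangle$ with $\beta_a=\sqrt2\,(m_a,\,a\gamma k_a\xi)$. All outcome probabilities are at least $1/4$, so $\|h\|_P^2\ge\sum_a(m_a^2/4+k_a^2/16)$. Hence
\[
|\beta|^2\le\max(8,32d\gamma^2)\|h\|_P^2\le R^2\|h\|_P^2 .
\]

Under $P_\xi$ we have $v_P(T)\le n/4$ and
\[
T^*=(1-\eps)\Big[\sum_i\{A_iY_i-\tfrac12(A_i-\tfrac12)\}-\gamma\sum_x\xi_xO_x\Big],\qquad O_x=\sum_{i:X_i=x}(A_i-\tfrac12).
\]
Give $\xi$ the uniform prior. Its coordinates are independent under the posterior. By Proposition~\ref{prop:bound}, the prior average of the excess variance equals that of $\E(\widetilde T-T^*)^2$, which is at least
\begin{equation}\label{eq:bayes}
(1-\eps)^2\gamma^2\sum_x\E\{O_x^2\Var(\xi_x\mid\cD)\}.
\end{equation}
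Condition on the covariates and assignments. Let $n_x$ be the size of stratum $x$, and let $f_+,f_-$ be the mass functions of its outcomes under $\xi_x=\pm1$. By Cauchy--Schwarz, the conditional mean of $\Var(\xi_x\mid\cD)$ is
\[
\sum\frac{2f_+f_-}{f_++f_-}\ge\Big(\sum\sqrt{f_+f_-}\Big)^2\ge(1-4\gamma^2)^{n_x}\ge1-4\gamma^2n_x .
\]
Given the covariates, $O_x^2$ has mean $n_x/4$. Also $\sum_x\E n_x^2\le n+n^2/d$. The sum in \eqref{eq:bayes} is therefore at least $n/4-\gamma^2(n+n^2/d)\ge7n/32$. For some $\xi$, the excess variance divided by $v_P(T)$ is then at least $7\zeta/2048>\zeta/300$.
\end{proof}

\section{Smooth estimands}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Write $h=\dot\psi$ and $h_i=h(A_i,Y_i)$. Put $\nu_i(a)=\mu_a^h(X_i)$, $\nu_i(\drop)=0$ and $\chi_i=\one\{C_i\ne\drop\}$. By Theorem~\ref{thm:valid},
\[
\sqrt n\{T(S)-\psi\}=\frac{\Sigma_n}{(1-\eps)\sqrt n}+o_P(1),\qquad
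\Sigma_n=\sum_{i\in S}h_i=\sum_i\chi_i\{K_ih_i-\rho\nu_i(A_i)\}+\rho\sum_i\nu_i(C_i).
\]

\medskip\noindent\textbf{Step 1: Approximation by an independent sum.}
Let $\chi_i'=\one\{U_i\le\rho\}$. The variables $(\chi_i-\chi_i')\{K_ih_i-\rho\nu_i(A_i)\}$ are martingale differences. By Lemma~\ref{lem:step}, $\Pr(\chi_i\ne\chi_i'\mid Z_i,K_i)\le c_\eps\theta$. So their sum has second moment $o(n)$.

Next let $\beta$ minimize \eqref{eq:ridge} for $h$ at $\lambda=1/(n\theta^2)$, and put $f_i(a)=\langle\beta_a,\phi(X_i)\rangle$ and $f_i(\drop)=0$. As in \eqref{eq:five}, $\sum_i\{\nu_i(C_i)-\nu_i(C_i')\}$ equals
\[
\sum_i\{(\nu_i-f_i)(C_i)-(\nu_i-f_i)(C_i')\}+\sum_iH_i\{f_i(C_i)-f_i(C_i')\}+\theta^{-1}\langle\beta,G_0-G_n\rangle .
\]
The first sum is a difference of two sums of independent, identically distributed terms with the same mean. By Lemmas~\ref{lem:stat} and~\ref{lem:step}, the whole expression has second moment at most $c_\eps n\{\cL_\lambda(h)+\theta^2\sigma^2\}$. This is $o(n)$ by universality. Thus
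\[
\E\Big(\Sigma_n-\sum_i\xi_i\Big)^2=o(n),\qquad \xi_i=\chi_i'\{K_ih_i-\rho\nu_i(A_i)\}+\rho\nu_i(C_i').
\]
The pairs $(Z_i,\xi_i)$ are independent, with a common law that does not depend on $n$. Direct calculation gives $\E[\xi_i\mid Z_i]=(1-\eps)\Pi h(Z_i)$. Moreover $\E\xi_i^2=(1-\eps)\sigma^2$, because $\E\Sigma_n^2=n(1-\eps)\sigma^2$.

\medskip\noindent\textbf{Step 2: Conditional limit.}
By Step 1,
\[
R^{(n)}:=\sqrt n\{T(S)-\psi\}-\Psi_n=\frac1{(1-\eps)\sqrt n}\sum_i\{\xi_i-\E[\xi_i\mid Z_i]\}+o_P(1).
\]
Given $\cD$, the summands are independent and centered. The conditional variance of the normalized sum converges in probability to $\gamma^2=\sigma^2/(1-\eps)-\sigma_{\rm eff}^2>0$. The conditional Lindeberg sum has expectation tending to zero, because $\xi_1$ is square integrable. Hence the conditional law of $R^{(n)}$ given $\cD$ converges weakly to $N(0,\gamma^2)$ in probability.

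\medskip\noindent\textbf{Step 3: Aggregation.}
The $B$ replicates of $R^{(n)}$ are conditionally independent and $B\to\infty$. Their empirical distribution therefore converges weakly to $N(0,\gamma^2)$ in probability. In particular their median tends to zero, which proves (a).

Under the condition in (b), $(R^{(n)})^2$ is uniformly integrable, by Theorem~\ref{thm:valid} and the uniform integrability of $\Psi_n^2$. By truncation, the empirical mean and second moment of the replicates converge in probability to $0$ and $\gamma^2$. The first limit gives the expansion of $\widehat T$. Finally, each $\hat v(S_b)$ is distributed as $\hat v(S^\circ)$, so $nB^{-1}\sum_b\hat v(S_b)\to\sigma^2/(1-\eps)$ in $L^1$. Hence $n\widehat V\to\sigma^2/(1-\eps)-\gamma^2=\sigma_{\rm eff}^2$ in probability.
\end{proof}

\end{document}
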